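# Matrix Factorization Has No Implicit Regularizer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gradient flow on a matrix factorization selects one of the many matrices that fit the data. It is known that this matrix need not minimize a norm. I show that no other nontrivial data-independent function describes the selection either. At every depth and from every positive definite initialization, a function that training always minimizes is constant on the positive definite matrices other than the initialization. With infinitesimal initialization, at depth two or from the identity, four completion problems lead from any nonzero matrix to any other. This also rules out regularizers that are minimized only up to a constant factor. A similar result holds for wide rectangular factorizations with Gaussian initialization.

## 1 Introduction

A standard explanation of generalization in overparameterized models is that training acts as if it were regularized: among the models that fit the data, it finds one that minimizes some measure of complexity. Matrix factorization is the main test case for this view. Gunasekar et al. (2017) conjectured that the measure is the nuclear norm. Li, Luo and Lyu (2021) refuted the conjecture, and Razin and Cohen (2020) showed that training can drive every norm to infinity. But a regularizer need not be a norm. Those found for diagonal networks and single-output linear networks are more complicated functions that depend on the initialization (Woodworth et al. 2020, Azulay et al. 2021). For matrix factorization, Arora et al. (2019) suspected that the language of regularizers might be inadequate, and the survey of Vardi (2023) records that no regularizer is known. In this paper, I show that only trivial ones exist.

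The argument treats training as a sequence of choices. If training returns $X$ when $Y$ also fits the data, then any regularizer $R$ must satisfy $R(X)\le R(Y)$. Such comparisons can be chained across data sets (Section 3). My first result is that, in the infinitesimal-initialization settings of Gunasekar et al. and Arora et al., and in dimension at least three, a chain of four comparisons leads from any nonzero positive semidefinite matrix to any other (Theorem 1 in Section 4). Because the length of the chain is bounded, approximate regularizers are ruled out along with exact ones. My second result requires no limit and no smallness assumption.

**No Regularizer Theorem.** *Fix any dimension $n\ge2$, any depth $L\ge2$, and any positive definite initialization $W_0$. Suppose that the matrix selected by gradient flow always minimizes $R$ among the positive semidefinite matrices that fit the data. Then $R$ is constant on the positive definite matrices other than $W_0$.*

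The precise statement is Theorem 2 in Section 5. The function $R$ may depend on the depth and the initialization, and need not be convex, continuous, or measurable. Section 6 extends the first result to rectangular factorizations $UV^\top$ with unbalanced initialization. Section 7 discusses earlier work and the scope of the results.

## 2 Model

### 2.1 The training dynamics

Fix $n\ge2$ and $L\ge2$. I write $\langle A,B\rangle=\operatorname{tr}(A^\top B)$ and $|A|$ for the Frobenius norm. A **problem** consists of linearly independent symmetric $n\times n$ measurements $A_1,\dots,A_m$ and real labels $y_1,\dots,y_m$. Its loss and the gradient of the loss are
$$f(W)=\tfrac12\sum_k(\langle A_k,W\rangle-y_k)^2,\qquad S=\sum_k(\langle A_k,W\rangle-y_k)A_k .$$
A **solution** is a matrix $W\succeq0$ with $f(W)=0$. A **completion problem** prescribes some entries $W_{ij}$ in an orthonormal basis $(e_i)$, using the measurements $\frac12(e_ie_j^\top+e_je_i^\top)$. The basis may differ from one problem to another.

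Training is gradient flow on $f(\Theta_L\cdots\Theta_1)$ over square factors, starting from $\Theta_j=W_0^{1/L}$ with $W_0\succ0$. These factors are balanced, meaning that $\Theta_{j+1}^\top\Theta_{j+1}=\Theta_j\Theta_j^\top$. For balanced factors, Theorem 1 of Arora, Cohen and Hazan (2018) states that the product satisfies
$$\dot W=-\sum_{j=0}^{L-1}(WW^\top)^{j/L}\,S\,(W^\top W)^{(L-1-j)/L}.$$
The right side is symmetric when $W\succ0$. Following Li, Luo and Lyu (2021), set $p=L/2$ and $W=N^p$. The dynamics become
$$\dot W=-\sum_{j=0}^{L-1}N^jSN^{L-1-j},\tag{1}$$
or equivalently, as one checks in an eigenbasis of $N$,
$$\dot N=-(SW+WS).\tag{2}$$
Gradient flow on a nonnegative function exists for all time. Since $\frac{d}{dt}\log\det N=-2\operatorname{tr}(SN^{p-1})$, the product stays positive definite.

For $L=2$, equation (2) is also, up to a rescaling of time, gradient flow on $f(UU^\top)$, the model of Gunasekar et al. (2017). When $W_0$ is a multiple of the identity, it is the deep model of Arora et al. (2019, Section 2).

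### 2.2 Implicit regularizers

If $W(t)$ converges to a solution, call that solution the **output** from $W_0$. If the outputs from $\alpha W_0$ exist for all small $\alpha>0$ and converge as $\alpha\to0$, call their limit the **limit output**.

**Definition 1.** A function $R$ from the positive semidefinite matrices to $[-\infty,\infty]$ is a **regularizer** if $R(X)\le R(Y)$ whenever some problem has output $X$ and has $Y$ as a solution. It is a **limit regularizer** if this holds for limit outputs. For $C\ge 1$, a nonnegative $R$ is a **$C$-approximate limit regularizer** if limit outputs satisfy $R(X)\le C\,R(Y)$.

These notions follow Vardi and Shamir (2021). They are weak requirements: the minimizer need not be unique, and problems on which training fails impose no constraint. Convergence is proved below for every problem that I use.

## 3 Comparisons implied by training

### 3.1 Chains

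Write $X\rhd Y$ if some problem has output $X$ and has $Y$ as a solution. Define $X\rhd_0Y$ in the same way with limit outputs. Write $X\rhd^*Y$ if there is a finite chain $X\rhd\cdots\rhd Y$, and call $X$ and $Y$ **linked** if $X\rhd^*Y$ and $Y\rhd^*X$. These are the revealed preference relations of Samuelson (1938) and Houthakker (1950). A regularizer takes the same value at linked matrices.

### 3.2 A single measurement

**Lemma 1.** *Let $A\ne0$, and suppose that $y=\langle A,X\rangle$ for some $X\succ0$.*

1. *The problem $(A,y)$ has an output $F(A,y)\succ0$, which is continuous in $(A,y)$.*
2. *Let $A=vv^\top$ with $|v|=1$. The limit output is $y\,vv^\top$. For fixed $W_0$, $F(A,y)/y\to vv^\top$ as $y\to\infty$. If $y>v^\top W_0v$, then $\operatorname{tr}F(A,y)>\operatorname{tr}W_0$.*

*Proof.* Let $N(s)$ solve $N'=AW+WA$ from the initialization, and put $g(s)=\langle A,W(s)\rangle$. By (1), $g'>0$. Training follows this curve with $\dot s=y-g(s)$. It suffices to show that $g$ attains $y$; continuity then follows from the implicit function theorem.

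Changing signs if necessary, assume $y>g(0)$, and suppose that $g<y$ throughout. Since $(\operatorname{tr}N)'=2g<2y$, the curve exists for all $s\ge0$ and grows at most linearly. If $A$ has an eigenvalue $\lambda>0$ with unit eigenvector $q$, then Jensen's inequality gives $(q^\top Nq)'\ge2\lambda(q^\top Nq)^p$, which contradicts linear growth. Otherwise $A\preceq0$, so $y<0$ and $\operatorname{tr}N$ becomes negative. This proves part 1.

For part 2, equation (2) shows that $\operatorname{tr}N-v^\top Nv$ is constant. At the output, $v^\top Nv\le y^{1/p}$. So, in either limit, $N/y^{1/p}$ is bounded and its limit points are multiples of $vv^\top$. The constraint $v^\top N^pv=y$ forces the multiple to be one. The last claim follows from $\operatorname{tr}\dot W=-L\operatorname{tr}(SN^{L-1})$. $\square$

### 3.3 The diagonal case

Put $\gamma=1-2/L$, and define
$$\psi(w)=\tfrac12\log w\quad(L=2),\qquad \psi(w)=-\frac{w^{-\gamma}}{L-2}\quad(L\ge3).$$
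Then $\psi'(w)=1/(Lw^{2-2/L})$ and $\psi(0+)=-\infty$. I apply $\psi$ to matrices through their eigenvalues.

If $W_0$ and all the measurements are diagonal, then $W$ stays diagonal and (1) reads $\frac{d}{dt}\psi(W)=-S$. This is the familiar mirror flow, whose output minimizes a Bregman divergence among the diagonal solutions (see Li, Wang, Lee and Arora 2022). Diagonal problems alone therefore produce consistent comparisons. I need the following instance.

**Lemma 2.** *Let $W_0$ and $X\succ0$ be diagonal and distinct, and put $A_X=\psi(X)-\psi(W_0)$. Then $X\rhd Y$ for every $Y\succeq0$ with $\langle A_X,Y-X\rangle=0$.*

*Proof.* For the single measurement $A_X$, the curve in the proof of Lemma 1 is $\psi(W(s))=\psi(W_0)+sA_X$. It reaches $X$ at $s=1$. $\square$

## 4 The theorem with infinitesimal initialization

Throughout this section, $n\ge3$.

### 4.1 Two completion problems

The first problem can select a matrix of high rank although a rank-one solution exists.

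**Lemma 3.** *Prescribe $W_{ii}=y_i>0$ for $i$ in a nonempty set $I$. Suppose that $L=2$ or that $W_0$ is diagonal. Then the limit output is $PW_0P$, where $P$ is diagonal, $P_{ii}=\sqrt{y_i/(W_0)_{ii}}$ for $i\in I$, and $P_{ii}=0$ otherwise.*

*Proof.* In both cases $W(t)=\alpha D(t)W_0D(t)$ with $D(t)$ positive and diagonal; for $L=2$, take $\dot D=-SD$. For $i\notin I$, $D_{ii}=1$. For $i\in I$, we have $\dot W_{ii}=-LW_{ii}^{2-2/L}(W_{ii}-y_i)$, so $W_{ii}\to y_i$. Hence $\sqrt\alpha\,D(\infty)\to P$. $\square$

The second problem selects a rank-one matrix over almost any competitor, however small the competitor is.

**Lemma 4.** *For every $L$ and $W_0$, if $Y\succeq0$ and the vectors $x,Yx,Y^2x$ are linearly independent, then $xx^\top\rhd_0Y$.*

*Proof.* Let $E$ be the span of the three vectors. Choose an orthonormal basis $e_1,e_2,e_3$ of $E$ that diagonalizes the quadratic form $Y-xx^\top$ on $E$. If $e_i^\top x=0$, then $e_i$ is an eigenvector of the compression of $Y$ to $E$. It is then orthogonal to $x$, $Yx$ and $Y^2x$, which is impossible. So we may choose signs with $x_i=e_i^\top x>0$.

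The matrices $Y$ and $xx^\top$ agree in the entries $(1,2)$, $(1,3)$ and $(2,3)$. By Lemma A.3 in the Appendix, prescribing these entries gives the limit output $xx^\top$. $\square$

### 4.2 An example: a cycle of length two

Take $n=3$, $W_0=I$, any depth, $x=(1,2,3)^\top$ and $Z=\operatorname{diag}(1,4,9)$. The matrices $Z$ and $xx^\top$ have the same diagonal, and $x,Zx,Z^2x$ are linearly independent. Lemmas 3 and 4 give
$$Z\rhd_0xx^\top\rhd_0Z .$$
Both matrices solve both problems, yet training selects the one of rank three on the first problem and the one of rank one on the second. So no function can have the limit output as its unique minimizer on both problems. Lemma 4 also gives $xx^\top\rhd_0\varepsilon Z$ for every $\varepsilon>0$.

### 4.3 Statement and proof

**Theorem 1.** *Let $X,Y\succeq0$ be nonzero. Suppose that $L=2$ or that $X$ commutes with $W_0$. Then there are vectors $x,z$ and a matrix $Z\succ0$ such that*
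$$X\rhd_0xx^\top\rhd_0Z\rhd_0zz^\top\rhd_0Y,$$
*and each comparison comes from a completion problem with at most $n$ measurements.*

*Proof.* Write $X=PW_0P$ with
$$P=W_0^{-1/2}\big(W_0^{1/2}XW_0^{1/2}\big)^{1/2}W_0^{-1/2}\succeq0.\tag{3}$$
Work in an eigenbasis of $P$. In the commuting case, choose it to diagonalize $W_0$ as well. Let $I=\{i:X_{ii}>0\}$. Put $x_i=\sqrt{X_{ii}}$ for $i\in I$ and $x_i=1$ otherwise. Lemma 3 gives $X\rhd_0xx^\top$.

Let $K$ be the correlation matrix of $W_0$ in this basis, and put $Z(z)=\operatorname{diag}(z)K\operatorname{diag}(z)$. For $z$ with positive coordinates, Lemma 3 gives $Z(z)\rhd_0zz^\top$.

The Gram determinant of $x,Z(z)x,Z(z)^2x$ is a homogeneous polynomial in $z$. To see that it is nonzero, take $z=(1,\varepsilon,0,\dots,0)$ with $\varepsilon>0$ small. The upper $2\times2$ block of $Z(z)$ is invertible and close to $\operatorname{diag}(1,0)$, so $(x_1,x_2)$ is not an eigenvector of it. Thus $Z(z)x$ and $Z(z)^2x$ span the plane of the first two coordinates, while $x_3\ne0$.

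The polynomial $z^\top Yz$ is also nonzero. Choose a positive $z$ at which neither polynomial vanishes, and rescale it so that $z^\top Yz=|z|^4$. Lemma 4 gives $xx^\top\rhd_0Z(z)$. Lemma 1, with $v=z/|z|$ and $y=|z|^2$, gives $zz^\top\rhd_0Y$. $\square$

### 4.4 Applications

**Corollary 1.** *Suppose that $L=2$ or $W_0=I$. Every limit regularizer is constant on the nonzero matrices. Every $C$-approximate limit regularizer satisfies $\sup R\le C^4\inf R$ on the nonzero matrices.*

This is immediate from Theorem 1. When $W_0=I$, training commutes with orthogonal changes of basis. So if $R$ depends only on eigenvalues, the conclusions hold even when $R$ is only required to describe completion in the standard basis. This covers rank, effective rank, Schatten quasi-norms, log-determinant penalties, and all their combinations.

One might hope that a regularizer works with probability one when the initialization is random and independent of the data.

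**Corollary 2.** *Let $L=2$, and let $W_0$ have a positive density on the positive definite matrices. Suppose that $R$ does not depend on $W_0$ and that, for each completion problem, the limit output almost surely minimizes $R$ among the solutions if it exists. Then almost every $X\succ0$ with any given diagonal minimizes $R$ over all nonzero matrices.*

*Proof.* For a positive vector $x$, let $\mathcal E_x$ be the set of positive definite matrices with diagonal $(x_i^2)$. When this diagonal is prescribed, the limit output in Lemma 3 has a positive density on $\mathcal E_x$. So $R(X)\le R(xx^\top)$ for almost every $X\in\mathcal E_x$.

Given $Y\ne0$, choose $z$ with distinct positive coordinates and $z^\top Yz=|z|^4$. Almost every $Z\in\mathcal E_z$ satisfies $R(Z)\le R(zz^\top)$. Almost every such $Z$ also makes $x,Zx,Z^2x$ independent, since $\operatorname{diag}(z_i^2)$ does. The comparisons $xx^\top\rhd_0Z$ and $zz^\top\rhd_0Y$ use problems that do not depend on $W_0$ and hold for every $W_0$. Hence $R(xx^\top)\le R(Y)$. $\square$

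## 5 The main theorem at a fixed initialization

### 5.1 Statement of the theorem

Theorem 1 leaves open that each positive initialization has its own regularizer, as happens for diagonal networks. The next theorem excludes this.

**Theorem 2.** *Let $n\ge2$, $L\ge2$ and $W_0\succ0$. If $X\succ0$ and $Y\succeq0$ both differ from $W_0$, then $X\rhd^*Y$. Consequently, every regularizer is constant on the positive definite matrices other than $W_0$, and is at least this constant on the singular matrices.*

So on any problem that the initialization does not already solve, every positive definite solution minimizes $R$. The exception for $W_0$ is necessary: the indicator of $\{W\ne W_0\}$ is a regularizer, because training does not move when $W_0$ is a solution.

### 5.2 Proof

Choose the basis so that $W_0$ is diagonal. I first link the diagonal matrices, beginning with $n=2$, and then connect the remaining matrices to them.

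#### 5.2.1 The output depends on the path

Let $n=2$ and $W_0=\operatorname{diag}(\omega_1,\omega_2)$ with $\omega_1\ge\omega_2$. Identify positive diagonal matrices with points of the open quadrant. For $x\ne\omega$, write $A_x=(A_1,A_2)$, and let $T_x$ be the set of points $y$ of the quadrant with $\langle A_x,y-x\rangle=0$. Lemma 2 says that $x\rhd y$ for all $y\in T_x$. Since $\psi$ is increasing, $\omega\notin T_x$. Define
$$\mathcal O=\{x:\ |A_1|\,\omega_1^\gamma<-A_2\,\omega_2^\gamma\}.$$
This set is open. It is connected, because its image under the homeomorphism $x\mapsto A_x$ is convex.

Let $B=e_1e_2^\top+e_2e_1^\top$. Consider the problem with measurements $A_x$ and $B+\eta A_x$, and with labels chosen so that $x$ is a solution. For every $\eta$, its positive definite solutions are the points of $T_x$. But the trajectory leaves the diagonal when $\eta\ne0$, and it comes back at a different place.

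**Lemma 5.** *Let $x\in\mathcal O$. For $(x',\eta)$ near $(x,0)$, the problem associated with $(x',\eta)$ has an output $y(x',\eta)\in T_{x'}$, which is continuous in $(x',\eta)$. Moreover $y(x,0)=x$, and $y(x,\eta)\ne x$ for all small $\eta>0$.*

The proof is in Appendix A.4.

#### 5.2.2 Path dependence creates cycles

**Lemma 6.** *Any two points of $\mathcal O$ are linked.*

*Proof.* Fix $x\in\mathcal O$. Choose $\eta$ so small that $y=y(x,\eta)\ne x$ and $2y-x$ is in the quadrant. Put $G(z,y)=\langle A_z,y-z\rangle$.

For $z=x+t(y-x)$ with $0<t\le2$, monotonicity of $\psi$ gives
$$\langle A_z,y-x\rangle=\langle\psi(z)-\psi(x),y-x\rangle>0 .$$
So $G(z,y)$ is positive at $t=\frac12$ and negative at $t=2$.

Now let $x'$ and $x''$ be close to $x$, and put $y''=y(x'',\eta)$. By continuity, $G(\cdot,y'')$ takes both signs on $T_{x'}$. It therefore vanishes at some $z\in T_{x'}$, and
$$x'\rhd z\rhd y''\rhd x''.$$
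Thus all points near $x$ are linked. The lemma follows because $\mathcal O$ is connected. $\square$

**Lemma 7.** *For every $n\ge2$, any two positive diagonal matrices other than $W_0$ are linked.*

*Proof.* First let $n=2$. By Lemma 6, it suffices to find chains from each $x\ne\omega$ into $\mathcal O$, and from $\mathcal O$ to $x$.

If $A_1A_2>0$, then $T_x$ contains points whose second coordinate tends to zero while the first has a positive limit. Since $\psi(0+)=-\infty$, these points eventually lie in $\mathcal O$. If $A_1A_2\le0$, then $T_x$ is horizontal, vertical, or has positive slope. In each case it contains a point $y$ at which the two entries of $A_y$ have a positive product. So there is a chain from $x$ into $\mathcal O$.

Conversely, for $c<\omega_2$ the point $(\omega_1,c)$ lies in $\mathcal O$ and its line is horizontal. So we can reach every point with $x_2<\omega_2$. Given $a\ne\omega_1$, put $z=(\frac{a+\omega_1}2,c)$. The quantity $G(z,(a,\omega_2))$ is positive at $c=\omega_2$ and tends to $-\infty$ as $c\to0$. Hence $z\rhd(a,\omega_2)$ for some $c<\omega_2$. The line of $(a,\omega_2)$ is vertical, so we can reach every point with $x_1\ne\omega_1$. The same argument with the coordinates exchanged reaches each $(\omega_1,c)$ with $c\ne\omega_2$ from a point with $z_1<\omega_1$.

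Now let $n>2$. Take a problem on two coordinates and also prescribe positive values for all the other diagonal entries. By (2), the blocks evolve separately. So two positive diagonal matrices are linked if they agree outside two coordinates and each differs from $W_0$ within those coordinates. In particular, while one coordinate differs from its value in $W_0$, any other coordinate can be changed freely. Such changes connect any two of the matrices in question. $\square$

#### 5.2.3 Every matrix is selected by one measurement

**Lemma 8.** *If $X\succ0$ and $X\ne W_0$, then $X=F(A,y)$ for some $A$ and some $y>\langle A,W_0\rangle$.*

*Proof.* Let $D=X-W_0$, and consider the hemisphere of symmetric matrices
$$H=\{A:|A|=1,\ \langle A,D\rangle\ge0\}.$$
Put $V(A)=F(A,\langle A,X\rangle)-X$. By Lemma 1, $V$ is continuous and $\langle V(A),A\rangle=0$.

On the boundary of $H$, the initialization is a solution, so $V=-D$. Hence $\langle V,D\rangle<0$ near the boundary. Away from the boundary, $\langle A,D\rangle$ is bounded below by a positive number. So for small $\varepsilon>0$, the map
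$$A\mapsto\frac{A-\varepsilon V(A)}{|A-\varepsilon V(A)|}$$
sends $H$ into itself. By Brouwer's theorem it has a fixed point. There $V(A)$ is both parallel and orthogonal to $A$, so $V(A)=0$. This point is not on the boundary. $\square$

#### 5.2.4 Completing the argument

Let $\mathcal D$ be the set of positive diagonal matrices other than $W_0$. By Lemma 7, it remains to find chains from $X$ into $\mathcal D$ and from $\mathcal D$ to $Y$.

Write $X=F(A,y)$ as in Lemma 8. If $A\preceq0$, then $t=y/\langle A,W_0\rangle\in(0,1)$ and $X\rhd tW_0\in\mathcal D$. Otherwise, choose a unit vector $v$ with $v^\top Av>0$, and put $\tau_0=v^\top W_0v$. By Lemma 1, $\langle A,F(vv^\top,\tau)\rangle$ is continuous in $\tau$, is less than $y$ at $\tau_0$, and tends to infinity with $\tau$. It therefore equals $y$ at some $\tau>\tau_0$, and
$$X\rhd F(vv^\top,\tau)\rhd(\tau/\tau_0)W_0\in\mathcal D .$$

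For the other chain, choose an indefinite $A$ with $\langle A,Y\rangle\ne\langle A,W_0\rangle$. Every label for $A$ is attained by a positive definite matrix. So $Y'=F(A,\langle A,Y\rangle)$ is positive definite, differs from $W_0$, and satisfies $Y'\rhd Y$.

If the diagonal part of $Y'$ differs from $W_0$, Lemma 2 gives a comparison from that diagonal part to $Y'$. If not, $Y'-W_0$ is nonzero and traceless, so $\tau=v^\top Y'v>v^\top W_0v$ for some unit vector $v$. Then $F(vv^\top,\tau)\rhd Y'$. This matrix has larger trace than $W_0$, so Lemma 2 applies to its diagonal part. This proves Theorem 2. $\square$

## 6 Generalization to rectangular factorizations

So far the matrices have been positive semidefinite and the factors balanced. Now let $W=UV^\top$ be an $m\times n$ matrix with $m,n\ge2$. Train $U\in\mathbb R^{m\times k}$ and $V\in\mathbb R^{n\times k}$ by gradient flow from $\sqrt\alpha\,(U_0,V_0)$. Every matrix of zero loss is now a solution, and a completion problem prescribes entries in a pair of orthonormal bases.

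Assume that the stacked matrix $\binom{U_0}{V_0}$ has full row rank. For Gaussian initialization this holds almost surely when $k\ge m+n$.

**Theorem 3.** *For any nonzero $m\times n$ matrices $X$ and $Y$, a chain of five comparisons $\rhd_0$, each from a completion problem, leads from $X$ to $Y$. Hence, on the nonzero matrices, every limit regularizer is constant and every $C$-approximate limit regularizer satisfies $\sup R\le C^5\inf R$.*

The proof is in Appendix A.5.

## 7 Discussion

### 7.1 Norms, rank, and mirror descent: related literature

Gunasekar et al. (2017) proved nuclear norm minimization for commuting measurements and infinitesimal identity initialization. Arora et al. (2019) extended this to greater depth, and used a diagonal example, related to Lemma 3, to exclude Schatten quasi-norms. Cheng (2026) gives a recent account of Bregman selection in the commuting case.

Razin and Cohen (2020) excluded all norms and quasi-norms and proposed rank minimization instead. Li, Luo and Lyu (2021) related training to a greedy low-rank algorithm. Bai, Zhao and Zhang (2024) found that the connectivity of the observed entries affects whether training favors low rank or low nuclear norm.

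Lemmas A.2 and A.3 below are close in spirit to the first-phase analysis of Li, Luo and Lyu. The three-entry pattern in the proof of Theorem 3 appears both in their counterexample and in that of Razin and Cohen. I give direct proofs because I need the limit in time followed by the limit in scale, for every positive definite direction of initialization.

Li, Wang, Lee and Arora (2022) showed that commuting parametrizations give mirror flows, and that matrix factorization is not commuting. This does not decide whether a regularizer exists. Azulay et al. (2021) found regularizers for dynamics that are not themselves mirror flows.

### 7.2 What is new here

The negative results just described exclude particular families of regularizers. The results here exclude every nontrivial function, using only problems on which training converges to a finite solution.

The closest precedent is Vardi and Shamir (2021), who proved that a regularizer for a single ReLU neuron must be constant away from the origin. They also chain comparisons along tangent lines, and the connection between failures of integrability and cycles of choice goes back to Ville (1951). Dauber et al. (2020) obtained related impossibility results for specially constructed convex losses.

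My results differ from that of Vardi and Shamir in two ways. First, their example relies on a neuron switching off, whereas here the model is linear and the obstruction is that matrices do not commute. Second, their neuron minimizes the Euclidean norm up to a factor of two, and they suggested approximate regularizers as a way around their theorem. Corollary 1 and Theorem 3 show that this route is closed for matrix factorization with infinitesimal initialization.

### 7.3 Ways forward

The theorems concern descriptions that hold for all data. They are compatible with recovery guarantees under restricted isometry (Li, Ma and Zhang 2018), and with procedural descriptions such as greedy low-rank learning. They show that a useful theory must restrict the data, let the regularizer depend on the data, or describe the procedure.

Some cases are not covered. I have not excluded a basis-dependent regularizer that describes completion in one fixed basis only. At depth three or more, I assume balanced positive definite factors at initialization, and Theorem 1 applies to every $X$ only when $W_0$ is a multiple of the identity.

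## Appendix A: Remaining proofs

The right side of (2) is locally Lipschitz in $N$ on the closed cone $N\succeq0$, because $p\ge1$. So on bounded time intervals, trajectories depend continuously on the problem and the initial point, including singular initial points. The letters $c$ and $C$ denote positive constants that may change from line to line.

### A.1 Stability near a solution

**Lemma A.1.** *Let $W_*=N_*^p$ be a solution such that $SW_*\ne0$ for every nonzero $S$ in the span of the measurements. For every $\varepsilon>0$ there are $\delta,c,C>0$ with the following property. Suppose that the measurements and labels are perturbed by less than $\delta$, and that a positive definite trajectory satisfies $|N(t_0)-N_*|<\delta$. Then it stays within $\varepsilon$ of $N_*$, it has an output, and $\sqrt f+|\dot N|\le Ce^{-c(t-t_0)}$ for $t\ge t_0$.*

*Proof.* By (1), $\dot f\le-\operatorname{tr}(SN^{L-1}S)$. At $N_*$, this trace is a positive definite quadratic form in the residuals $\langle A_k,W\rangle-y_k$. Hence $\dot f\le-2cf$ near $N_*$, uniformly over nearby problems. Also $|\dot N|\le C\sqrt f$ there. While the trajectory remains in this neighborhood, its length is therefore at most $C\sqrt{f(t_0)}/c=O(\delta)$. For small $\delta$ it never leaves, and the claims follow. $\square$

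### A.2 Escape from the origin

Let $M=\sum_ky_kA_k$, with eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$. Put $\lambda=\max(\lambda_2,0)$.

**Lemma A.2.** *Suppose that $\lambda_1>\lambda$, and that $L=2$ or $\lambda=0$. Let $v$ be a unit eigenvector for $\lambda_1$. For all small $\varepsilon>0$, and all $\delta>0$ small enough in terms of $\varepsilon$, the trajectory from $\alpha W_0$ reaches $\operatorname{tr}N=\delta$ when $\alpha$ is small. As $\alpha\to0$, every limit point of $N$ at the first such time has the form $uu^\top$, with $|u|^2=\delta$ and $(u^\top v)^2\ge\delta/(1+\varepsilon)$.*

*Proof.* Put $\tau=\operatorname{tr}N$, $a=v^\top Nv$, $b=\tau-a$ and $r=b/a$. The initial ratio $r_0>0$ does not depend on $\alpha$.

We have $S=-M+O(\tau^p)$, $a^p\le v^\top Wv\le\tau^p$, and $M-\lambda_1vv^\top\preceq\lambda(I-vv^\top)$. Since $p=1$ whenever $\lambda>0$, equation (2) gives
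$$\dot a=2\lambda_1v^\top Wv+O(\tau^{2p}),\qquad \dot b\le2\lambda a^{p-1}b+O(\tau^{2p}).$$
Change time by $ds=a^{p-1}dt$. While $r\le r_0$ and $\tau\le\delta$,
$$2\lambda_1-C\delta^p\le(\log a)'\le C,\qquad r'\le-2(\lambda_1-\lambda)r+C\delta^p .$$
Take $\varepsilon<\min(r_0,1)$. For small $\delta$, we have $(\log a)'\ge\lambda_1$, and $r'\le-(\lambda_1-\lambda)r$ whenever $\varepsilon\le r\le r_0$. So $r$ falls to $\varepsilon$ within an $s$-time bounded independently of $\alpha$. At that moment, which I call $t_1$, we have $\tau=O(\alpha^{1/p})$. Afterwards $r\le\varepsilon$, and $a$ grows until $\tau=\delta$.

Let $\nu_1\ge\nu_2\ge\cdots$ be the eigenvalues of $N$, with unit eigenvectors $q_i$, and put $\beta=\tau-\nu_1$. After $t_1$, we have $\beta\le b\le\varepsilon\nu_1$, so $\nu_1$ is simple. Also $\nu_1(1-(q_1^\top v)^2)\le b$. Hence $(q_1^\top v)^2\ge1-\varepsilon$, and $(q_i^\top v)^2\le\varepsilon$ for $i\ge2$.

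Fix $\lambda<\mu_2<\mu_1<\lambda_1$. For small $\varepsilon$ and $\delta$, it follows that $-q_1^\top Sq_1\ge\mu_1$ and $-q_i^\top Sq_i\le\mu_2$ for $i\ge2$. By (2),
$$\dot\nu_1\ge2\mu_1\nu_1^p,\qquad \dot\beta\le2\mu_2\nu_1^{p-1}\beta .$$
So $\beta\nu_1^{-\theta}$ is nonincreasing, where $\theta=\mu_2/\mu_1<1$. When $\tau$ reaches $\delta$, we get $\beta\le\nu_1(t_1)^{1-\theta}\delta^\theta$, which tends to zero with $\alpha$. Limit points therefore have rank one, and they inherit the bound $r\le\varepsilon$. $\square$

### A.3 Rank-one completion

Let $\Gamma$ be a graph on a subset of the coordinates. Call a vector **positive on $\Gamma$** if it is positive at the vertices and zero elsewhere.

**Lemma A.3.** *Suppose that $\Gamma$ is a triangle, or that $L=2$ and $\Gamma$ is a path on four vertices. Let $x$ be positive on $\Gamma$, and prescribe $W_{ij}=x_ix_j$ on the edges. Then the output from $\alpha W_0$ exists for small $\alpha$. Every sequence $\alpha\to0$ has a subsequence along which the outputs converge to a solution $ww^\top$ with $w$ positive on $\Gamma$. For the triangle, the limit output is $xx^\top$.*

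*Proof.* I use the following fact.

($*$) If $w$ is positive on $\Gamma$, and $S$ is symmetric and supported on the edges, then $Sw=0$ implies $S=0$.

For the triangle, the linear system for the three entries has determinant $\pm2w_1w_2w_3$. For the path, eliminate the edges one at a time, starting from an end.

*Escape.* The matrix $M$ has entries $x_ix_j/2$ on the edges. By the Perron–Frobenius theorem, its largest eigenvalue is positive and simple, with an eigenvector that is positive on $\Gamma$. For the triangle, $2M=xx^\top-\operatorname{diag}(x_i^2)$ has only one positive eigenvalue. So Lemma A.2 applies.

Given a sequence $\alpha\to0$, pass to a subsequence along which $N$, at the first time its trace is $\delta$, converges to $uu^\top$. If $j$ is not a vertex, then $N_{jj}$ is constant, so $u_j=0$. For small $\varepsilon$, we may thus take $u$ positive on $\Gamma$, with $u^\top Mu\ge\lambda_1|u|^2/2$. Since $f(W)=f(0)-\langle M,W\rangle+O(|W|^2)$, the loss at this point is below $f(0)$ for small $\delta$.

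The trajectory from this point is $N=uu^\top$, $W=ww^\top$, where $w=|u|^{p-1}u$ and
$$\dot u_i=\tfrac12|u|^{2p-2}\sum_{j\sim i}(x_ix_j-w_iw_j)u_j .\tag{4}$$
The coordinates stay nonnegative, because $\dot u_i\ge0$ when $u_i=0$ and $u\ge 0$.

*Boundedness.* For the path, $p=1$. Equation (4) then shows that each box $\{1/K\le u_i/x_i\le K\text{ at all vertices}\}$ is forward invariant.

For the triangle, the products $w_iw_j$ with $i\ne j$ are bounded because the loss decreases. By (4),
$$\tfrac{d}{dt}(u_1^2-u_2^2-u_3^2)=-2|u|^{2p-2}(x_2x_3-w_2w_3)u_2u_3 .$$
When $u_1^2-u_2^2-u_3^2$ is large, $w_1$ is large, so $w_2w_3<x_2x_3$ and the derivative is nonpositive. This quantity and its two analogues are therefore bounded above. If $u$ were unbounded, then along a sequence of times one $w_i$ would tend to infinity and the other two to zero. That would violate one of these bounds.

*Convergence.* Differentiating $w=|u|^{p-1}u$ gives
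$$\dot w=-|u|^{2p-2}\Big(I+(p-1)\frac{ww^\top}{|w|^2}\Big)Sw,\qquad\text{so}\qquad \dot f\le-2|u|^{2p-2}|Sw|^2 .$$
The trajectory is bounded, and it stays away from zero because its loss starts below $f(0)$. It therefore has a limit point $w\ge0$, $w\ne0$, with $Sw=0$.

If $w_i=0$ at a vertex with a neighbor at which $w$ is positive, then $(Sw)_i=-\frac12x_i\sum_{j\sim i}x_jw_j<0$. Since $\Gamma$ is connected, $w$ must be positive on $\Gamma$. By ($*$), $ww^\top$ is a solution and satisfies the hypothesis of Lemma A.1.

By continuous dependence, the trajectories in our subsequence enter any given neighborhood of $ww^\top$ once $\alpha$ is small. Lemma A.1 shows that their outputs exist and converge to $ww^\top$. As the original sequence was arbitrary, outputs exist for all small $\alpha$. For the triangle, the three equations $w_iw_j=x_ix_j$ force $w=x$. $\square$

### A.4 Proof of Lemma 5

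*Existence and continuity.* Write $A=A_x$ and $e=\langle A,W-x\rangle$. For $\eta=0$, the trajectory is diagonal and satisfies
$$\psi(W)=\psi(W_0)+s(t)A,\tag{5}$$
where $\dot s=-e>0$ and $s$ increases from $0$ to $1$. Its output is $x$.

Now apply continuous dependence on a long finite interval, followed by Lemma A.1 at $x\succ0$. For $(x',\eta)$ near $(x,0)$, the trajectories stay in a compact set of positive definite matrices and satisfy
$$\sqrt f+|\dot W|\le Ce^{-ct}\tag{6}$$
with uniform constants. The outputs exist, and they are continuous because they are uniform limits. It remains to show that $y(x,\eta)\ne x$.

*The departure from mirror flow.* Put $Z=\psi(W)$, and let $w_1,w_2$ be the eigenvalues of $W$. In an eigenbasis of $W$, equation (2) gives $\dot Z_{ii}=-S_{ii}$ and $\dot Z_{12}=-(1+\kappa)S_{12}$, where
$$1+\kappa=\frac{(\psi(w_1)-\psi(w_2))(w_1+w_2)}{w_1^{2/L}-w_2^{2/L}}=\cosh\sigma\,\frac{\chi(\gamma\sigma)}{\chi((1-\gamma)\sigma)} .$$
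Here $\sigma=\frac12|\log(w_1/w_2)|$, $\chi(t)=\sinh(t)/t$ and $\chi(0)=1$. For $t>0$,
$$0<(\log\chi)'(t)=\coth t-1/t<\tanh t .$$
So $\kappa$ vanishes at $\sigma=0$ and is strictly increasing in $\sigma$.

In the original basis, write
$$Z=\begin{pmatrix}\zeta+\xi&b\\ b&\zeta-\xi\end{pmatrix},\qquad -S=\begin{pmatrix}r_0+r_1&r_2\\ r_2&r_0-r_1\end{pmatrix},\qquad \rho^2=\xi^2+b^2 .$$
The eigenvalues of $Z$ are $\zeta\pm\rho$. The function $\kappa$ is analytic in $(\zeta,\rho)$, even in $\rho$, and zero at $\rho=0$. Hence $k=\kappa/\rho^2$ and $j=k/(1+\kappa)$ are smooth nonnegative functions of $Z$.

The part of $-S$ that is off-diagonal in the eigenbasis is the component of $(r_1,r_2)$ orthogonal to $(\xi,b)$. Therefore
$$\dot\zeta=r_0,\qquad(\dot\xi,\dot b)=(r_1,r_2)+k\,(\xi r_2-br_1)\,(-b,\xi).\tag{7}$$
It follows that $\xi\dot b-b\dot\xi=(1+\kappa)(\xi r_2-br_1)$, and so $r_1=\dot\xi+jb(\xi\dot b-b\dot\xi)$.

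Put $a_0=(A_1+A_2)/2$ and $a_1=(A_1-A_2)/2$. Since $x\in\mathcal O$ and $\omega_1\ge\omega_2$, we have $a_0<0<a_1$. The matrix $S$ lies in the span of $A$ and $B$, so $a_0r_1=a_1r_0$. Let $\Delta$ denote the total change along the trajectory. Integrating gives
$$a_0\Delta\xi-a_1\Delta\zeta=-a_0J,\qquad J=\int_0^\infty jb\,(\xi\dot b-b\dot\xi)\,dt .$$
If the output were $x$, then $\Delta Z=A$ and the left side would vanish. So it suffices to show that $J\ne0$.

*The sign of $J$.* The initialization and the output are diagonal, so $b(0)=b(\infty)=0$. Integration by parts gives
$$J=-\int_0^\infty b^2\Big(\tfrac12\tfrac{d}{dt}(j\xi)+j\dot\xi\Big)\,dt .\tag{8}$$
We have $r_2=-(2W_{12}+\eta e)$ and $W_{12}=\mu b$, where $\mu=(w_1-w_2)/(\psi(w_1)-\psi(w_2))$ extends to a continuous positive function of $W$. By (7),
$$\dot b=-Pb-\eta Q,\qquad P=2\mu(1+k\xi^2)+k\xi r_1,\qquad Q=(1+k\xi^2)e .$$
Thus
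$$\frac{b(t)}{\eta}=-\int_0^t\exp\Big(-\int_{t'}^tP\Big)Q(t')\,dt' .$$
By (6), $P\ge-Ce^{-ct}$ and $|Q|\le Ce^{-ct}$. So $b/\eta$ is bounded uniformly in $t$ and $\eta$. As $\eta\to0$, it converges pointwise to a function $b_1$. Since $Q<0$ on the trajectory (5), $b_1(t)>0$ for $t>0$.

On that trajectory, $\rho=\xi=\xi(0)+sa_1>0$ for $t>0$, and
$$\tfrac12\tfrac{d}{dt}(j\xi)+j\dot\xi=\frac1{2\xi^2}\frac{d}{dt}(j\xi^3)=\frac1{2\xi^2}\frac{d}{dt}\Big(\frac{\xi\kappa}{1+\kappa}\Big).\tag{9}$$
I claim that (9) is positive. Since $\dot\xi>0$ and $\kappa>0$, it is enough to check that $w_1/w_2\ge1$ is increasing. Along (5), $w_i^{-\gamma}=\omega_i^{-\gamma}-(L-2)sA_i$. Hence
$$\frac{d}{ds}\log\frac{w_1}{w_2}=L(A_1w_1^\gamma-A_2w_2^\gamma)=L\Big(\frac{w_1w_2}{\omega_1\omega_2}\Big)^{\gamma}(A_1\omega_1^\gamma-A_2\omega_2^\gamma),$$
which is positive because $x\in\mathcal O$.

By (6), (8) and dominated convergence, $J/\eta^2$ has a strictly negative limit as $\eta\to0$. So $J\ne0$ for small $\eta>0$. $\square$

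### A.5 Proof of Theorem 3

*Diagonal entries.* Let $p_1,\dots,p_r\in\mathbb R^m$ and $q_1,\dots,q_r\in\mathbb R^n$ be orthonormal families, and prescribe $p_i^\top Wq_i=\ell_i>0$. Put $g_i=U^\top p_i+V^\top q_i$ and $h_i=U^\top p_i-V^\top q_i$. Gradient flow gives
$$g_i=e^{s_i}g_i(0),\qquad h_i=e^{-s_i}h_i(0),\qquad \dot s_i=\ell_i-\tfrac14(|g_i|^2-|h_i|^2).$$
The remaining components of $U$ and $V$ do not move. The vectors $g_i(0)$ are linearly independent by the rank assumption. For small $\alpha$, each $s_i$ increases to the value at which its entry is fitted, and $h_i=O(\sqrt\alpha)$. So the limit output is
$$\sum_{i,j}\sqrt{\ell_i\ell_j}\,K_{ij}\,p_iq_j^\top,\qquad K_{ij}=\frac{g_i(0)^\top g_j(0)}{|g_i(0)|\,|g_j(0)|}.\tag{10}$$

Every matrix $X$ of rank $r\ge1$ has the form (10). Take a compact singular value decomposition $X=\bar P\Sigma\bar Q^\top$, and let $G\succ0$ be the Gram matrix of the rows of $\bar P^\top U_0+\bar Q^\top V_0$. As in (3), write $\Sigma=\Pi G\Pi$ with $\Pi\succ0$. Diagonalize $\Pi=ODO^\top$. Let $p_i$ and $q_i$ be the columns of $\bar PO$ and $\bar QO$. In these families $X$ has the matrix $D(O^\top GO)D$, which is (10) with $\ell_i=p_i^\top Xq_i$.

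The case $r=1$ shows that, for every matrix $X'$ of rank one,
$$\langle X',Y'\rangle=|X'|^2\quad\Longrightarrow\quad X'\rhd_0Y'.\tag{11}$$

*First comparison.* Write $X$ as in (10). Then
$$X\rhd_0X_1=\Big(\sum_i\sqrt{\ell_i}\,p_i\Big)\Big(\sum_i\sqrt{\ell_i}\,q_i\Big)^\top .$$

*Second comparison.* For small $t>0$, define $T>0$ by $t^2+T^2=|X_1|$. Choose bases in which $X_1$ has the form below, and define $Z_t$ in the same bases, with all other entries zero:
$$X_1=\begin{pmatrix}t^2&tT\\ tT&T^2\end{pmatrix},\qquad Z_t=\begin{pmatrix}t^2&tT\\ tT&0\end{pmatrix}.$$
Prescribe the three common entries. The matrix $\binom UV\binom UV^\top$ starts positive definite and follows (2) with $L=2$, up to a rescaling of time. In this larger matrix, the prescribed entries form a path on four vertices. Every solution $ww^\top$ given by Lemma A.3 has off-diagonal block $X_1$, because three positive entries of a rank-one $2\times2$ matrix determine the fourth. So $X_1\rhd_0Z_t$.

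*Third comparison.* Write the rank-two matrix $Z_t$ as in (10). Its labels $\ell_1,\ell_2$ tend to zero with $t$. Along a sequence $t\to0$, the corresponding matrices $p_2q_1^\top$ converge to a matrix $B_0$. For any $c\ne0$,
$$Z_t\rhd_0X_2=\ell_1p_1q_1^\top+\ell_2p_2q_2^\top+c\,p_2q_1^\top+\frac{\ell_1\ell_2}{c}\,p_1q_2^\top .$$
The matrix $X_2$ has rank one and converges to $cB_0$.

*Last two comparisons.* Let $\mathcal B$ be the set of rank-one matrices of unit norm, which is connected. The product $(p^\top B_0q)(p^\top Yq)$ is a nonzero polynomial in the vectors $(p,q)$. So $\langle B_0,B_1\rangle\langle B_1,Y\rangle\ne0$ for some $B_1\in\mathcal B$. Let $c$ be half of this number.

For small $t$ in our sequence, the function $B\mapsto\langle X_2,B\rangle\langle B,Y\rangle$ exceeds $|X_2|^2$ at $B_1$, since the two quantities tend to $2c^2$ and $c^2$. The function also vanishes somewhere on $\mathcal B$. So it equals $|X_2|^2$ at some $B\in\mathcal B$. Put $X_3=\langle B,Y\rangle B$. Two applications of (11) complete the chain
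$$X\rhd_0X_1\rhd_0Z_t\rhd_0X_2\rhd_0X_3\rhd_0Y .\qquad\square$$
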